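\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\typec}[1]{$\mathrm{(#1)}$}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[General elephants: reduction to one component]
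{General elephants for extremal curve germs:\\ reduction to one component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,C)$ be a threefold extremal curve germ such that no component of $C$
passes through two points of index $>2$. Mori and Prokhorov proved that a
general member of $|{-}K_X|$ is normal with Du Val singularities, and described
its dual graph. We give a short proof of this theorem. If $X$ is not Gorenstein
and $C$ is reducible, the general member turns out to be a general anticanonical
divisor of the germ of $X$ at one point or along one component of $C$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with anticanonical divisors on threefold contractions whose
fibers have dimension at most one. Let $X$ be an analytic threefold with
terminal singularities, regarded as a germ along a complete connected reduced
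curve $C$. One calls $(X,C)$ an \emph{extremal curve germ} if $C$ is the reduced
central fiber of a contraction $f:(X,C)\to(Z,o)$ for which $-K_X$ is relatively
ample. Either $f$ is birational, or $Z$ is a surface and $f$ is a
\emph{$\QQ$-conic bundle}.

Reid's general elephant conjecture \cite{Reid} predicts that $|{-}K_X|$ has a
Du Val member. For irreducible $C$ this is known from the work of Mori, Koll\'ar
and Prokhorov.

\begin{theorem}[{\cite[Th.~2.2]{KM92}, \cite{Mori07}, \cite{MP09}}]
\label{thm:irr}
If the central curve of an extremal curve germ $(X,C)$ is irreducible, then a
general $D\in|{-}K_X|$ is normal and has only Du Val singularities.
\end{theorem}

The same papers list the dual graphs $\Delta(D,C)$ formed by $C$ and the
exceptional curves on the minimal resolution of $D$. For a birational germ, $D$
contains $C$ exactly in the cases named \typec{IC} and \typec{IIB}, which have
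one non-Gorenstein point, and \typec{kAD}, \typec{k3A} and \typec{k2A}, which
have two.

Our aim is a new proof of the following theorem of Mori and Prokhorov.

\begin{theorem}[{\cite[Th.~1.3]{MP21}}]\label{thm:main}
Let $(X,C)$ be an extremal curve germ such that
\begin{itemize}
\item[$(*)$] no irreducible component of $C$ passes through two points of
index $>2$.
\end{itemize}
Then a general $D\in|{-}K_X|$ is normal and has only Du Val singularities. If a
component $C_i$ has two non-Gorenstein points or is of type \typec{IC} or
\typec{IIB}, then $\Delta(D,C_i)$ coincides with the graph of a general
anticanonical member of the irreducible germ $(X,C_i)$.
\end{theorem}

Both assertions come from one reduction statement.

\begin{theorem}\label{thm:red}
Let $(X,C)$ be an extremal curve germ satisfying $(*)$, with $C$ reducible and
$X$ not Gorenstein. Then there is a subset $B\subset C$, which is a point or an
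irreducible component, with the following property. For a general
$D\in|{-}K_X|$ we have $D\cap C=B$, and $D$ is a general anticanonical member of
the germ $(X,B)$.
\end{theorem}

\begin{corollary}\label{cor}
Under $(*)$, at most one component of $C$ belongs to the types \typec{IC},
\typec{IIB}, \typec{kAD}, \typec{k3A}, \typec{k2A}.
\end{corollary}

The proof in \cite{MP21} lifts a section of $-K_X$ from a surface
$S\in|{-}2K_X|$. The lift is not known to be general along the individual
components, so the infinitesimal analysis of \cite[\S2]{KM92} has to be refined
for each of the five types. That proof also needs computations of holomorphic
$2$-forms on $S$, the connectedness lemma, and the description of germs of index
two. Corollary~\ref{cor} can then be obtained by combining
\cite[Cor.~1.4]{MP21}, a consequence of Theorem~\ref{thm:main}, with the later
classification \cite[Th.~1.1]{MP24}.

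We argue in the opposite order, and none of these steps is needed. An Euler
characteristic count shows that two components of the five types cannot meet
(Section~\ref{sec:int}). The count does not distinguish between the types. Thus
there is at most one such component. Its general elephant has the right
intersection number with every other component, so it is already a member of
$|{-}K_X|$ (Section~\ref{sec:proof}). This last step extends an observation of
Mori \cite[(0.4.14)]{Mori88} from a point to a curve. No singularity of $D$ is
computed anywhere.

Besides the basic facts recalled in Section~\ref{sec:pre}, we quote
Theorems~\ref{thm:irr}, \ref{thm:S} and~\ref{thm:sing}. They concern irreducible
germs and singular base surfaces. All three predate \cite{MP21} and are used
there as well, and we need only their statements.

\section{Preliminaries}\label{sec:pre}

\subsection{}
Let $(X,C)$ be an extremal curve germ with components $C_1,\dots,C_N$, and put
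$d_i:=-K_X\cdot C_i>0$. The following facts are standard, see
\cite[\S1]{Mori88} and \cite[\S2]{MP08a}. The curve $C$ is a tree of smooth
rational curves, and taking degrees gives
\begin{equation}\label{eq:pic}
\operatorname{Pic}X\simeq\ZZ^N .
\end{equation}
For a connected curve $C'\subsetneq C$, the germ $(X,C')$ is a birational
extremal curve germ. The functor $H^1(X,-)$ is right exact on coherent sheaves,
and $H^1(X,\OO_X)=0$. If $L$ is a $\QQ$-Cartier Weil divisor which is nef and
big over $Z$, then $H^1(X,\OO_X(K_X+L))=0$ by the Kawamata--Viehweg theorem (see
\cite{Nak} for the analytic setting). In particular, $H^1(X,\omega_X)=0$ if $f$
is birational.

By a \emph{disc} we mean a small smooth surface crossing $C$ transversally at
one general point of a component. It is a Cartier divisor on the germ $X$. By
\eqref{eq:pic}, a Cartier divisor of nonnegative degree on all $C_i$ is linearly
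equivalent to a sum of discs in general position, so it is base point free.

A \emph{general member} of $|{-}K_X|$ is the divisor of a general $\CC$-linear
combination of finitely many generators of the $H^0(\OO_X)$-module
$H^0(\OO_X(-K_X))$. The choice of generators affects neither discrepancies nor
dual graphs, by Bertini's theorem on a log resolution of the base locus. We use
the same convention for the germ of a terminal point, where a general member is
Du Val by \cite[\S6]{Reid}.

\begin{theorem}[{\cite[Th.~7.3]{Mori88}, \cite[\S2]{KM92}}]\label{thm:S}
Let $(X,C)$ be a birational extremal curve germ with irreducible $C$.
\begin{enumerate}
\item If it is of type \typec{IC} or \typec{IIB}, then every member of
$|{-}K_X|$ contains $C$. If it is of type \typec{IA^\vee} or \typec{II^\vee},
then a general member does not.
\item If it satisfies $(*)$, then some $S\in|{-}2K_X|$ does not contain $C$.
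\end{enumerate}
\end{theorem}

In (ii) one takes $S=2D$ if $C\not\subset D$. Otherwise $S$ is cut out by a
power of a coordinate at the point of index $>2$.

\begin{theorem}[{\cite[Th.~1.3]{MP08b}}]\label{thm:sing}
Let $(X,C)$ be a $\QQ$-conic bundle germ with $C$ reducible and $(Z,o)$
singular. Then $X$ has exactly one non-Gorenstein point, and every $(X,C_i)$ is
of type \typec{IA^\vee} or \typec{II^\vee} at this point.
\end{theorem}

From here to the end of Section~\ref{sec:int}, \emph{the germ $(X,C)$ is as in
Theorem~\textup{\ref{thm:red}}}. In particular, each $(X,C_i)$ is birational.

\subsection{}
Let $P\in X$ have index $m>1$, and let $X^\sharp\to(X,P)$ be the index-one
cover, with group $\mumu_m$. By \cite{Mori85}, $X^\sharp$ is a hypersurface
$\{\phi=0\}\subset\CC^4$ with
\begin{equation}\label{eq:wt}
\wt(y_1,y_2,y_3,y_4;\phi)\equiv(1,-1,-b,c;c)\mod m,\qquad \gcd(b,m)=1,
\end{equation}
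where either $c=0$, or $m=4$ and $c=2$. If $X^\sharp$ is smooth, we take
$\phi=y_4$. After interchanging $y_1$ with $y_2$ and negating all weights if
necessary, we may assume that $0<b\le m/2$. Equality holds only for $m=2$. The
residue $\Omega$ of $\dd y_1\wedge\dots\wedge\dd y_4/\phi$ generates
$\omega_{X^\sharp}$ and has weight $-b$. So the local sections of $\OO_X(nK_X)$
are the $h\Omega^n$ with $\wt h\equiv nb$.

Suppose that $P\in C_i$. For a semi-invariant $h$ put
\[
\nu(h):=\tfrac1m\operatorname{ord}_P\bigl(h^m|_{C_i}\bigr)
\in\tfrac1m\ZZ_{\ge0}\cup\{\infty\},\qquad \nu(h\Omega^n):=\nu(h).
\]
This is the local intersection number of $C_i$ with the divisor of the section.
It is additive on products, and its value on a power series is at least the
minimum of its values on the monomials that occur. Let $w_P>0$ be the minimum of
$\nu$ on $\omega_{X,P}$; this is Mori's $w_P(0)$. Both $\nu$ and $w_P$ depend on
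the component $C_i$.

Let $F_i^n\omega\subset\omega_X$ be the subsheaf of sections vanishing to order
$\ge n$ at general points of $C_i$, and put
$\gr_i^n\omega:=F_i^n\omega/F_i^{n+1}\omega$. This is a locally free
$\OO_{C_i}$-module of rank $n+1$. The degree of $\gr^0_i\omega$ is
$-d_i-\sum w_P<0$, the sum being over the non-Gorenstein points of $C_i$. Also
$H^1(\gr_i^0\omega)=0$, since $(X,C_i)$ is birational. Hence, as in
\cite[(2.3)]{Mori88},
\begin{equation}\label{eq:w}
\gr_i^0\omega\simeq\OO_{\PP^1}(-1),\qquad d_i+\sum_{P\in C_i}w_P=1 .
\end{equation}

\begin{definition}
We call $C_i$ a \emph{base component} if it lies on every anticanonical member
of the germ $(X,C_i)$, and a \emph{free component} otherwise.
\end{definition}

\begin{lemma}\label{lem:free}
A free component $C_i$ has at most one non-Gorenstein point. If $P$ is such a
point, then the minimum of $\nu$ on $\OO_X(-K_X)_P$ equals $d_i=1-w_P$.
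\end{lemma}

\begin{proof}
At a non-Gorenstein point $P$, the product of a section of $-K_X$ and a section
of $K_X$ is a function vanishing at $P$. Hence $\nu\ge1-w_P$ on
$\OO_X(-K_X)_P$. Suppose that $C_i$ has $r\ge1$ such points, and take an
anticanonical member $D\not\supset C_i$ of $(X,C_i)$. By \eqref{eq:w},
\[
d_i=D\cdot C_i\ge\sum_P(D\cdot C_i)_P\ge\sum_P(1-w_P)=r-1+d_i .
\]
So $r=1$ and both inequalities are equalities.
\end{proof}

\section{Extension of sections}

For each component $C_i$, Theorem~\ref{thm:S}(ii) gives a section $s_i$ of
$\OO_X(-2K_X)$ on $(X,C_i)$ whose divisor does not contain $C_i$. We fix these
sections.

\begin{lemma}[{cf. \cite[Lemma~2.5]{KM92}}]\label{lem:lift}
Let $P\in C_i$. Every $\tau\in\OO_X(-K_X)_P$ can be written as
$\tau=\sigma+s_i\eta$, where $\sigma$ is a section of $\OO_X(-K_X)$ on $(X,C_i)$
and $\eta\in\omega_{X,P}$.
\end{lemma}

\begin{proof}
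We work on $(X,C_i)$. The support of the cokernel of
$s_i:\omega_X\to\OO_X(-K_X)$ meets $C_i$ in a finite set. So the class of $\tau$
extends by zero to a global section of the cokernel. This section lifts to
$\OO_X(-K_X)$ because $H^1(\omega_X)=0$ on $(X,C_i)$.
\end{proof}

\begin{lemma}[{cf. \cite[Lemma~4.3]{MP21}}]\label{lem:half}
If $d_i\ge1/2$, then some member of $|{-}K_X|$ on the whole germ $(X,C)$ does
not contain $C_i$. In particular, $d_i<1/2$ for every base component.
\end{lemma}

\begin{proof}
Let $H$ be a disc meeting $C_i$, and put $L:=-2K_X-H$. The degree of $L$ is
nonnegative on $C_i$ and positive on the other components. Thus a multiple of
$L$ is equivalent to a nonempty sum of discs, and $L$ is nef and big over $Z$.
Therefore $H^1(\OO_X(-K_X-H))=0$, and a generator of $\OO_H(-K_X)$ extends to
$X$.
\end{proof}

\section{Intersections of components}\label{sec:int}

In this section we assume in addition that $f$ is birational or $Z$ is smooth.

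\begin{proposition}\label{prop:int}
\begin{enumerate}
\item Components of $C$ meet only at non-Gorenstein points.
\item Distinct base components are disjoint.
\end{enumerate}
\end{proposition}

Part (i) is well known (\cite[Cor.~1.15]{Mori88}, \cite[Lemma~4.4.2]{MP08a}).
We derive both parts from one inequality.

\begin{lemma}\label{lem:chi}
Let $C_1$ and $C_2$ be distinct components that meet, and let $n\in\{1,2\}$
satisfy $n(d_1+d_2)<2$. Let $\EE\subset\omega_X$ be a coherent subsheaf of
finite colength $l$, and let $\EE_i$ be its image in $\omega_X/F_i^n\omega$.
Then
\[
l+\chi(\EE_1)+\chi(\EE_2)\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that $C=C_1\cup C_2$. Let $\FF$ be the quotient of $\omega_X$ by
the kernel of $\EE\to\EE_1\oplus\EE_2$. The cokernel of this map has finite
length, so $\chi(\FF)\le l+\chi(\EE_1)+\chi(\EE_2)$. It is therefore enough to
show that $H^1(\FF)=0$. If $f$ is birational, this follows from
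$H^1(\omega_X)=0$.

Let $f$ be a $\QQ$-conic bundle over a smooth base, and suppose that
$H^1(\FF)\ne0$. We first show, as in \cite[Th.~4.4]{MP08a}, that the annihilator
of $\FF$ lies in the ideal $\mm_o\OO_X$ of the scheme fiber $\Gamma$. Since $X$
is Cohen--Macaulay, $f$ is flat and $\Gamma$ is a Cohen--Macaulay curve with
\[
\omega_\Gamma\simeq\omega_X\otimes\OO_\Gamma,\qquad
h^0(\OO_\Gamma)=\chi(\OO_\Gamma)=1,\qquad -K_X\cdot\Gamma=2 .
\]
By right exactness, $H^1(\FF\otimes\OO_\Gamma)=H^1(\FF)/\mm_oH^1(\FF)\neq0$.
Serre duality gives a nonzero map $\FF\otimes\OO_\Gamma\to\omega_\Gamma$. Its
composition with the surjection $\omega_\Gamma\to\FF\otimes\OO_\Gamma$ is a
nonzero element of $\operatorname{End}\omega_\Gamma=H^0(\OO_\Gamma)=\CC$. Thus
$\FF\otimes\OO_\Gamma\simeq\omega_\Gamma$, which is a faithful
$\OO_\Gamma$-module. This proves the claim.

Consequently, at a general point of $C_i$ we have
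$I_{C_i}^n\subset\mm_o\OO_X$, where $I_{C_i}$ is the ideal of $C_i$. For $n=2$
the inclusion is strict, because $\mm_o\OO_X$ has two generators and
$I_{C_i}^2$ needs three. In either case $\Gamma$ has multiplicity at most $n$
along $C_i$. Then $2=-K_X\cdot\Gamma\le n(d_1+d_2)$, a contradiction.
\end{proof}

We now prove Proposition~\ref{prop:int}, according to the index of the
intersection point.

\subsection{Case of index $1$}
Suppose that $C_1$ has a non-Gorenstein point and meets $C_2$ at a Gorenstein
point $P$. By \eqref{eq:w} we have $d_1<1$ and $d_2\le1$. Take $n=1$ and
$\EE=\mm_P\omega_X$. Then $l=1$ and $\EE_i\simeq\OO_{\PP^1}(-2)$, so
Lemma~\ref{lem:chi} gives $1-1-1\ge0$, which is false. Since $C$ is connected
and contains a non-Gorenstein point, (i) follows.

\subsection{Case of index $>2$}
Here we use coordinates \eqref{eq:wt} with $0<b<m/2$. The argument is a uniform
version of computations made for particular types at the end of
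\cite[\S5]{MP21} and in \cite[\S3]{MP24}.

\begin{lemma}\label{lem:mon}
Let $P$ be a point of index $m>2$ on a base component $C_i$. Then $\nu(Y)>w_P$
for every monomial $Y\ne y_1^b$ of weight $b$. Consequently, $\nu(y_1^b)=w_P$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:lift} the section $\sigma$ now vanishes on $C_i$. Also
$\nu(s_i)>0$, because $-2b\not\equiv0$. Hence $\nu>w_P$ on $\OO_X(-K_X)_P$. In
particular, $\nu(y_3)>w_P$ and $\nu(y_2^b)>w_P$. If $Y$ is divisible by a
nonconstant invariant monomial, then $\nu(Y)\ge1+w_P$.

So assume that $Y$ is not divisible by $y_3$, by $y_2^b$, or by a nonconstant
invariant monomial. If $c=0$, then $y_1y_2$ and $y_4$ are invariant, so $Y$ is
$y_1^b$ or $y_2^{m-b}$. The latter is excluded by $m-b>b$. If $m=4$ and $c=2$,
then $b=1$ and $Y=y_1^py_4^q$ with $p$ odd. Then $Y/y_1$ is invariant, so
$Y=y_1$.
\end{proof}

Suppose that two base components $C_1$, $C_2$ meet at $P$. Let
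$\EE\subset\omega_X$ agree with $\omega_X$ away from $P$, and be generated at
$P$ by all $Y\Omega$ with $Y\neq y_1^b$ a monomial of weight $b$. Then $l\le1$.
Take $n=1$, which is allowed by Lemma~\ref{lem:half}. By Lemma~\ref{lem:mon},
each $\EE_i$ is a nonzero proper subsheaf of
$\gr_i^0\omega\simeq\OO_{\PP^1}(-1)$. So $\chi(\EE_i)\le-1$ for $i=1,2$,
contrary to Lemma~\ref{lem:chi}.

\subsection{Case of index $2$}
Let $Q$ be a point of index $2$ on a base component $C_i$. Since $0<d_i<1/2$,
the divisor $2K_X$ is not Cartier along $C_i$. So $C_i$ also has a point $P$ of
index $m>2$. By $(*)$ and \eqref{eq:w}, it has no third non-Gorenstein point,
and
\[
w_Q=\tfrac12,\qquad d_i+w_P=\tfrac12 .
\]
The next lemma is known from the classification of irreducible germs. We include
a direct proof.

\begin{lemma}\label{lem:axis}
The coordinates \eqref{eq:wt} at $P$ can be chosen so that the preimage
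$C_i^\sharp\subset X^\sharp$ of $C_i$ is the $y_1$-axis. Moreover, $w_P=b/m$.
\end{lemma}

\begin{proof}
We claim that $\nu(y_1)=1/m$. For $m=4$ this follows from $\nu(y_1)=w_P<1/2$.
Let $m\neq4$, so that $c=0$, and write $s_i=g\Omega^{-2}$. Then $\nu(g)\le2d_i$,
so $\nu(gy_1^{2b})\le2d_i+2w_P=1$ by Lemma~\ref{lem:mon}. Hence some invariant
monomial $Y$ divisible by $y_1^{2b}$ has $\nu(Y)\le1$. Such a $Y$ is not a
product of two nonconstant invariant monomials. Therefore it is not divisible by
$y_1y_2$, $y_1^by_3$ or $y_4$, and it equals $y_1^m$. This proves the claim, and
with it $w_P=b/m$.

Thus $y_1^m$ is a local coordinate on $C_i$. Since $C_i^\sharp\to C_i$ has
degree $m$, the curve $C_i^\sharp$ is smooth with coordinate $y_1$. It remains
to subtract from $y_2,y_3,y_4$ their restrictions to $C_i^\sharp$, written as
semi-invariant series in $y_1$.
\end{proof}

\begin{lemma}\label{lem:two}
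The image $\EE_i$ of $\mm_Q\omega_X$ in $\omega_X/F_i^2\omega$ satisfies
$\chi(\EE_i)\le-2$.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\longrightarrow\GG\longrightarrow\EE_i\longrightarrow
\mm_Q\gr_i^0\omega\simeq\OO_{\PP^1}(-2)\longrightarrow0,
\]
where $\GG\subset\gr_i^1\omega$ is the image of
$\mm_Q\omega_X\cap F_i^1\omega$. The sheaf $\GG$ is locally free of rank $2$ on
$C_i$, so we have to show that $\deg\GG\le-3$.

Where $X$ is smooth, the conormal sequence gives a canonical isomorphism
\begin{equation}\label{eq:jac}
\begin{aligned}
{\textstyle\bigwedge^2}\GG\otimes\Omega^1_{C_i}&\longrightarrow
(\gr_i^0\omega)^{\otimes3},\\
(h_1\Omega\wedge h_2\Omega)\otimes\dd u&\longmapsto J\,\Omega^3,
\qquad\text{where}\quad \dd h_1\wedge\dd h_2\wedge\dd u=J\,\Omega .
\end{aligned}
\end{equation}
Here $\Omega$ is any local generator of $\omega_X$, and $u$ is a function
restricting to a coordinate on $C_i$. This is a twist of Mori's map $\alpha_1$
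\cite[\S2]{Mori88}. The formula shows that \eqref{eq:jac} is regular at all
Gorenstein points. At $P$ and $Q$ the same formula applies on the index-one
cover, with
\[
J=\pm\frac{\partial(h_1,h_2,u,\phi)}{\partial(y_1,y_2,y_3,y_4)} .
\]
We show that $\nu(J)>3w_P$ at $P$ and $\nu(J)>3w_Q$ at $Q$.

At $P$, use the coordinates of Lemma~\ref{lem:axis} and take $u=y_1^m$. Each
$h_k$ has weight $b$ and vanishes on the $y_1$-axis, so
$\partial h_k/\partial y_1$ vanishes there too. Its other three partial
derivatives have weights $b+1$, $2b$ and $b-c$. The residues of these numbers
modulo $m$ lie in $[b,m-1]$. Hence, on the axis, the first two rows of the
Jacobian matrix are divisible by $y_1^b$ and the third by $y_1^{m-1}$. Therefore
\[
\nu(J)\ge(2b+m-1)/m>3b/m=3w_P .
\]

At $Q$, let $\mm:=(y_1,\dots,y_4)$. Take for $u$ the square of a semi-invariant
of weight $1$ with $\nu=1/2$, so that $u\in\mm^2$. Since
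$h_k\Omega\in\mm_Q\omega_X$, we have $h_k\in\mm^2$. If $X^\sharp$ is singular,
then also $\phi\in\mm^2$, and so $J\in\mm^4$. If $X^\sharp$ is smooth, then
$\mm_Q$ is generated by quadratic monomials in $y_1,y_2,y_3$. We can then take
$h_k\in\mm^3$, and again $J\in\mm^4$. Every coordinate has $\nu\ge1/2$, so
\[
\nu(J)\ge2>3/2=3w_Q .
\]

Thus \eqref{eq:jac} extends to a nonzero homomorphism of line bundles on $C_i$
that vanishes at $P$ and $Q$. Comparing degrees gives $\deg\GG-2\le-3-2$, as
required.
\end{proof}

Suppose that two base components $C_1$, $C_2$ meet at $Q$. By
Lemma~\ref{lem:half} we have $2(d_1+d_2)<2$, so Lemma~\ref{lem:chi} applies with
$n=2$ and $\EE=\mm_Q\omega_X$. Here $l\le3$, because $y_1\Omega$, $y_2\Omega$,
$y_3\Omega$ generate $\omega_{X,Q}$. By Lemma~\ref{lem:two} we get $3-2-2\ge0$,
which is false. This completes the proof of Proposition~\ref{prop:int}.\qed

\section{Proof of the main theorem}\label{sec:proof}

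\begin{proof}[Proof of Theorem~\textup{\ref{thm:red}}]
Let $B$ be a base component if there is one, and a non-Gorenstein point
otherwise. We first check that
\begin{equation}\label{eq:star}
\text{every component $C_j\neq B$ is free and meets $B$ in its only
non-Gorenstein point $P_j$.}
\end{equation}
For a $\QQ$-conic bundle over a singular base, this follows from
Theorems~\ref{thm:sing} and~\ref{thm:S}(i). In the other cases
Proposition~\ref{prop:int} applies. Together with Lemma~\ref{lem:free}, it gives
\eqref{eq:star} for each $C_j$ that meets $B$. It also shows that such a $C_j$
meets the rest of $C$ only at $P_j\in B$. Since $C$ is connected, every
component meets $B$, and \eqref{eq:star} holds. In particular, $X$ is Gorenstein
along $C\setminus B$.

Let $V$ be the space of sections of $\OO_X(-K_X)$ on the germ $(X,B)$. For
$C_j\neq B$, write $\nu_j$ for the function $\nu$ along $C_j$ at $P_j$. By
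Lemma~\ref{lem:free} we have $\nu_j\ge d_j$ on $V$, and there is a
$\tau\in\OO_X(-K_X)_{P_j}$ with $\nu_j(\tau)=d_j$. We claim that
$\nu_j(\sigma)=d_j$ for some $\sigma\in V$.
\begin{itemize}
\item If $B$ is a point, take $\sigma=\tau$.
\item If $d_j\ge1/2$, take the section given by Lemma~\ref{lem:half}. It has
$\nu_j(\sigma)\le-K_X\cdot C_j=d_j$.
\item If $B=C_i$ and $d_j<1/2$, write $\tau=\sigma+s_i\eta$ by
Lemma~\ref{lem:lift}. By \eqref{eq:w} for $C_j$ we have
$\nu_j(s_i\eta)\ge\nu_j(\eta)\ge1-d_j>d_j$. Hence $\nu_j(\sigma)=d_j$.
\end{itemize}
Therefore the set
\[
V^\circ:=\{\sigma\in V\mid \nu_j(\sigma)=d_j\ \text{for all}\ C_j\ne B\}
\]
is the complement of finitely many proper linear subspaces of $V$.

Let $\sigma\in V^\circ$, and let $D$ be its divisor on a small neighborhood of
$B$. Then $D\cap C=B$. After shrinking $X$ around $C$, the surface $D$ is closed
in $X$, so it is a divisor on the germ $(X,C)$. The divisor $K_X+D$ is principal
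near $B$ and Cartier along $C\setminus B$. Its degree on $C_j\neq B$ is
$-d_j+\nu_j(\sigma)=0$. Hence $D\in|{-}K_X|$ by \eqref{eq:pic}.

Conversely, a member of $|{-}K_X|$ that contains no $C_j\ne B$ has
$\nu_j\le d_j$ for all these components. So it is given by an element of
$V^\circ$, and it meets $C_j$ only at $P_j$. We have just seen that such members
exist, so a general $D\in|{-}K_X|$ is one of them, and $D\cap C=B$.

Finally, we have shown that each element of $V^\circ$ is a unit on $(X,B)$ times
the restriction of a section defined on $(X,C)$. Since $V^\circ$ spans $V$, a
system of generators of $H^0(X,\OO_X(-K_X))$ restricts to a system of generators
of $V$ over the ring of functions on $(X,B)$. Thus a general $D\in|{-}K_X|$ is a
general anticanonical member of $(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}} and
Corollary~\textup{\ref{cor}}]
For irreducible $C$ there is nothing to add to Theorem~\ref{thm:irr}. If $X$ is
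Gorenstein, then $|{-}K_X|$ is base point free by \eqref{eq:pic}, a general
member is smooth, and the remaining assertions are empty.

In all other cases Theorem~\ref{thm:red} applies. A general $D\in|{-}K_X|$ meets
$C$ only in $B$ and is a general anticanonical member of $(X,B)$. So it is
normal with Du Val singularities, by \cite[\S6]{Reid} if $B$ is a point and by
Theorem~\ref{thm:irr} if $B$ is a curve.

Let $C_i$ have two non-Gorenstein points or be of type \typec{IC} or
\typec{IIB}. By Lemma~\ref{lem:free} and Theorem~\ref{thm:S}(i), it is a base
component. Hence $C_i\subset D\cap C=B$, that is, $C_i=B$. So there is at most
one such component, and $D$ is a general anticanonical member of $(X,C_i)$. In
particular, $\Delta(D,C_i)$ is the graph of that irreducible germ.
\end{proof}

\end{document}
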